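\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Supp}{\mathsf{Supp}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\Loc}{\mathsf{Loc}}
\DeclareMathOperator{\fp}{\mathsf{fp}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
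\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cpt}{\mathsf{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\Def}[1]{\langle #1\rangle^{\mathsf{def}}}
\newcommand{\TC}{\mathsf{(TC)}}
\newcommand{\HSLP}{\mathsf{(HSLP)}}

\title[Telescope conjecture via truncated idempotents]{Telescope conjecture for schemes via truncated idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Hrbek's theorem that the derived category of a quasi-compact quasi-separated scheme satisfies the Telescope Conjecture precisely when each residue field generates the derived category of its local ring as a definable $\otimes$-ideal. The proof combines Zorn's lemma for ideals of a ring with the observation that a left $\otimes$-idempotent $e$ is a retract of $e\otimes\tau^{\geq 0}e$. A parallel argument proves the version of the theorem for big tt-categories, without the ``Nerves of Steel'' hypothesis.
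\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
A big tensor triangulated category satisfies the Telescope Conjecture $\TC$ if all of its smashing $\otimes$-ideals are generated by compact objects. The question goes back to Ravenel \cite{Rav84}, and for spectra the answer is negative \cite{BHLS23}. For the derived category $\D(X)$ of a scheme, the answer depends on $X$. It is positive for noetherian schemes, by Neeman \cite{Nee92} and Alonso, Jerem\'ias, and Souto \cite{AJS04}, while Keller \cite{Kel94} found an affine counterexample.

Balmer and Favi \cite{BF11} showed that $\TC$ can be tested on a cover by quasi-compact open sets, and Hrbek, Hu, and Zhu \cite{HHZ21} showed that for schemes it can be tested on the local rings. Hrbek \cite{Hrb25} then sharpened this to the following criterion. Our purpose is to give it an elementary proof.

\begin{customthm}{A}[Theorem \ref{tc-scheme}]\label{thmA}
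For a quasi-compact and quasi-separated scheme $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\D(X)$ satisfies $\TC$,
\item[(ii)] for every $x\in X$, the smallest definable $\otimes$-ideal of $\D(\Ocal_x)$ containing the residue field $k(x)$ is $\D(\Ocal_x)$.
\end{enumerate}
\end{customthm}

The proof in \cite{Hrb25} has two parts. The first is a criterion for general big tt-categories, based on homological residue fields and Balmer's Tensor Nilpotence Theorem \cite{Bal20a}. To apply it, one must identify the homological spectrum of $\D(X)$ and its residue objects. The second part is a stalk-locality principle for $\D(X)$. It is proved by reducing to the affine case with \cite{BF11}, writing the idempotent of a finite localization as a coherent homotopy colimit, and building an injective resolution of it inside a given definable $\otimes$-ideal.

We use none of these steps. A smashing $\otimes$-ideal is given by a triangle $e\to\Ocal_X\to f\to\Sigma e$ with $e\otimes f=0$, and the main obstacle is that $e$ may be unbounded. But $\Ocal_X$ sits in degree zero, so $e\to\Ocal_X$ factors through $\tau^{\geq0}e$, and therefore
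\[
e\ \text{ is a retract of }\ e\otimes\tau^{\geq 0}e .
\]
Thus only complexes bounded from below need to be considered. Locally these are built from cyclic modules, and cyclic modules are handled by Zorn's lemma. We quote the dictionary between definable $\otimes$-ideals and idempotents (Proposition \ref{dictionary}). Beyond that and the basic formalism of $\D(X)$, the only input is Thomason's lemma that the complement of a quasi-compact open set is the support of a perfect complex.

The same retract argument works in the module category of a big tt-category, with the image of $e\to1$ in place of the truncation. This gives the abstract form of the criterion. It involves the Hereditary Stalk-Locality Principle $\HSLP$ of \cite{Hrb25}, which is recalled in \S\ref{ss-stalks}.

\begin{customthm}{B}[Theorem \ref{tc-general}]\label{thmB}
For a big tt-category $\Tcal$ satisfying $\HSLP$, the following are equivalent:
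\begin{enumerate}
\item[(i)] $\Tcal$ satisfies $\TC$,
\item[(ii)] for every homological prime $\Bcal$, lying over the Balmer prime $\pp$, the smallest definable $\otimes$-ideal containing the residue object $E_\Bcal$ is the stalk $\Tcal_\pp$.
\end{enumerate}
\end{customthm}

This is \cite[Theorem B]{Hrb25}, except that we do not require homological primes to correspond bijectively to Balmer primes. That requirement, the ``Nerves of Steel'' Conjecture, is now known to fail in general \cite{BHR26,Cou26}. The proof of Theorem \ref{thmA} does not use Theorem \ref{thmB}.

Several ingredients have precedents. Lemma \ref{cyclic} is an easy case of nilpotence detection by residue fields \cite{Nee92,Tho97}, and we prove it by the classical method of showing that a maximal counterexample is prime, cf.\ \cite{LR08}. D\'evissage of bounded below complexes to cyclic modules occurs in \cite[\S3]{HHZ21}, and boundedness from below is also exploited in \cite[Theorem 4.1]{Hrb25}. Proposition \ref{residue} adapts Balmer's proof of the Tensor Nilpotence Theorem to idempotents. What we add is the retract argument and the direct route to both theorems that it allows. Numbered references to \cite{Hrb25} and \cite{Bal20a} follow the arXiv versions.

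\section{Definable $\otimes$-ideals and idempotent triangles}

\subsection{Telescope Conjecture}
Let $\Tcal$ be a \emph{big tt-category}, that is, a rigidly-compactly generated tensor triangulated category \cite{BF11}, with unit $1$ and compact objects $\Tcal^\cpt$. For a class of objects $\Scal$, we write $\Loc(\Scal)$ for the localizing subcategory it generates, and $\Scal^\perp$ for the class of objects which receive no non-zero map from any shift of an object of $\Scal$.

A thick $\otimes$-ideal of $\Tcal$ is \emph{definable} if it equals $\{M\mid \Hom_\Tcal(\phi,M)=0\ \forall\phi\in\Phi\}$ for some set $\Phi$ of maps in $\Tcal^\cpt$. We denote by $\Def{M}$ the smallest definable $\otimes$-ideal containing $M$. A definable $\otimes$-ideal is \emph{compactly generated} if it equals $\Scal^\perp$ for a thick $\otimes$-ideal $\Scal$ of $\Tcal^\cpt$. As in \cite{Hrb25}, $\TC$ is the assertion that all definable $\otimes$-ideals are compactly generated.

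\subsection{Idempotent triangles}
A triangle
\[
e\xrightarrow{\ \varepsilon\ }1\xrightarrow{\ \eta\ }f\longrightarrow\Sigma e
\]
is \emph{idempotent} if $e\otimes f=0$. This is equivalent to $e\otimes\varepsilon$ being invertible, and also to $f\otimes\eta$ being invertible. Tensor triangulated functors preserve idempotent triangles. The following standard dictionary also shows that the two formulations of $\TC$ given above agree. It is due to Krause \cite{Kra00}, Wagstaffe \cite[Proposition 5.2.13]{Wag21}, and Balmer and Favi \cite[Theorems 3.5 and 4.1]{BF11}.

\begin{prop}\label{dictionary}
The definable $\otimes$-ideals of $\Tcal$ are exactly the subcategories $\Dcal=\Ker(e\otimes-)$, where $e\to1\to f\to\Sigma e$ is an idempotent triangle. The associated smashing $\otimes$-ideal $\Lcal=\Ker(f\otimes-)$ satisfies $\Lcal=e\otimes\Tcal$ and $\Lcal^\perp=\Dcal$. If $\Scal$ is a thick $\otimes$-ideal of $\Tcal^\cpt$, then $\Scal^\perp$ is a definable $\otimes$-ideal, and its associated smashing $\otimes$-ideal is $\Loc(\Scal)$.
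\end{prop}

Whenever a definable $\otimes$-ideal $\Dcal$ is given, the symbols $e,f,\varepsilon,\eta,\Lcal$ have this meaning.

\begin{lemma}\label{retract}
In an idempotent triangle, the following hold.
\begin{enumerate}
\item[(1)] $f=0$ if and only if $\eta=0$.
\item[(2)] If $\varepsilon$ factors through an object $M$, then $e$ is a retract of $e\otimes M$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\eta=0$, then the isomorphism $f\otimes\eta$ is zero, so $f=0$. The converse is trivial. In (2), the isomorphism $e\otimes\varepsilon\colon e\otimes e\to e$ factors through $e\otimes M$.
\end{proof}

\section{Derived category of a scheme}\label{S:scheme}

\subsection{Supports}
Let $X$ be a quasi-compact and quasi-separated scheme, and let $\D(X)$ be the derived category of complexes of $\Ocal_X$-modules with quasi-coherent cohomology. It is a big tt-category whose compact objects are the perfect complexes, and $\D(\Spec R)\simeq\D(R)$. The symbol $\otimes$ denotes the derived tensor product. An object $M\in\D(X)$ has stalks $M_x\in\D(\Ocal_x)$ and fibres $M(x)=M_x\otimes k(x)\in\D(k(x))$. Put
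\[
\Supp M=\{x\in X\mid M_x\neq0\},\qquad \supp M=\{x\in X\mid M(x)\neq0\}.
\]
The set $\Supp M$ is closed under specialization. Since each $k(x)$ is a field,
\begin{equation}\label{kunneth}
M\otimes N=0\ \Longrightarrow\ \supp M\cap\supp N=\emptyset .
\end{equation}
A perfect complex $P$ has bounded cohomology, and $\supp P=\Supp P$ by Nakayama's lemma. Finally, for each quasi-compact open set $U\subseteq X$ there is a perfect complex $P$ with $\Supp P=X\setminus U$ \cite[Lemma 3.4]{Tho97}. For affine $X$, one can take a Koszul complex.

\subsection{Vanishing from fibres}

\begin{lemma}\label{cyclic}
Let $R$ be a commutative ring and $e\to R\to f\to\Sigma e$ an idempotent triangle in $\D(R)$. Let $I$ be an ideal with $V(I)\cap\supp f=\emptyset$. Then there is a finitely generated ideal $I_0\subseteq I$ such that $f\otimes R/J=0$ for every ideal $J\supseteq I_0$.
\end{lemma}
\begin{proof}
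Represent $f$ by a K-flat complex $(F,d)$ and $\eta$ by a cocycle $u\in F^0$. For any ideal $J$, Lemma \ref{retract}(1) applied in $\D(R/J)$ gives
\begin{equation}\label{finite}
f\otimes R/J=0\quad\Longleftrightarrow\quad u\in dF^{-1}+JF^0 .
\end{equation}
If the right-hand condition holds for $J$, then it holds for all larger ideals and for some finitely generated subideal. It therefore suffices to show that $f\otimes R/I=0$.

Suppose not. By \eqref{finite} and Zorn's lemma, there is an ideal $\pp\supseteq I$ maximal with respect to $f\otimes R/\pp\neq0$. Clearly $\pp\neq R$. For $a\notin\pp$, consider the exact sequence
\[
0\longrightarrow R/(\pp:a)\xrightarrow{\ \cdot a\ }R/\pp\longrightarrow R/(\pp+aR)\longrightarrow0 .
\]
By maximality $f\otimes R/(\pp+aR)=0$, so the first map becomes invertible after tensoring with $f$. In particular $f\otimes R/(\pp:a)\neq0$, and maximality gives $(\pp:a)=\pp$. Hence $\pp$ is prime, and every $a\notin\pp$ acts invertibly on $f\otimes R/\pp$. It follows that
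\[
f\otimes k(\pp)\cong(f\otimes R/\pp)_\pp\cong f\otimes R/\pp\neq0,
\]
which contradicts $V(I)\cap\supp f=\emptyset$.
\end{proof}

\begin{prop}\label{vanishing}
Let $e\to\Ocal_X\to f\to\Sigma e$ be an idempotent triangle in $\D(X)$.
\begin{enumerate}
\item[(1)] The set $\supp f$ is quasi-compact.
\item[(2)] If $M\in\D(X)$ has cohomology bounded from below and $\Supp M\cap\supp f=\emptyset$, then $f\otimes M=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Both claims can be checked on a finite affine open cover, so let $X=\Spec R$.

(1): Suppose that $\supp f$ is covered by principal open sets $D(a)$, $a\in S$. Lemma \ref{cyclic} applies to the ideal generated by $S$. The resulting ideal $I_0$ lies in the ideal generated by a finite subset $S_0\subseteq S$. For every prime $\pp\supseteq S_0$ we get $f\otimes R/\pp=0$, and so $f\otimes k(\pp)=0$. Thus the sets $D(a)$, $a\in S_0$, cover $\supp f$.

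(2): The complexes annihilated by $f\otimes-$ are closed under shifts, extensions, and direct limits of complexes. Now $M$ is the direct limit of its soft truncations $\tau^{\leq n}M$, each of which is a finite extension of shifts of the modules $H^i(M)$. Each $H^i(M)$ is the direct limit of its finitely generated submodules, which are finite extensions of cyclic subquotients $R/I$ of $H^i(M)$. For such a subquotient $V(I)\subseteq\Supp M$, so $f\otimes R/I=0$ by Lemma \ref{cyclic}.
\end{proof}

\subsection{Compact generation}

\begin{theorem}\label{cg}
A definable $\otimes$-ideal $\Dcal$ of $\D(X)$ is compactly generated if and only if $\Supp e\cap\supp f=\emptyset$.
\end{theorem}
\begin{proof}
Suppose that $\Lcal=\Loc(\Scal)$ for a class $\Scal$ of perfect complexes, and let $x\in\supp f$. By \eqref{kunneth}, each $P\in\Scal$ has $P(x)=0$, and hence $P_x=0$. Then every object of $\Lcal$ has zero stalk at $x$. In particular $e_x=0$.

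Conversely, suppose that $\Supp e\cap\supp f=\emptyset$. Let $\Kcal$ be the thick $\otimes$-ideal of perfect complexes in $\Lcal$, and let $e_0\to\Ocal_X\to f_0\to\Sigma e_0$ be the idempotent triangle of $\Kcal^\perp$. We claim that
\[
\Supp e\cap\supp f_0=\emptyset .
\]
Let $x\in\Supp e$. The closure of $x$ lies in $\Supp e$, so its complement is an open set containing $\supp f$. By Proposition \ref{vanishing}(1), there is a quasi-compact open set $U\supseteq\supp f$ with $x\notin U$. Choose a perfect complex $P$ with $\Supp P=X\setminus U$. Proposition \ref{vanishing}(2) gives $f\otimes P=0$. Thus $P\in\Kcal$, and so $f_0\otimes P=0$. Since $x\in\supp P$, the claim follows from \eqref{kunneth}.

As $\Supp\tau^{\geq0}e\subseteq\Supp e$, the claim and Proposition \ref{vanishing}(2) give $f_0\otimes\tau^{\geq0}e=0$. The map $\varepsilon$ factors through $\tau^{\geq0}e$, because $\Hom(\tau^{<0}e,\Ocal_X)=0$. By Lemma \ref{retract}(2), $e$ is a retract of $e\otimes\tau^{\geq0}e$, and so $f_0\otimes e=0$. Therefore
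\[
\Lcal=e\otimes\D(X)\subseteq\Ker(f_0\otimes-)=\Loc(\Kcal)\subseteq\Lcal,
\]
which shows that $\Dcal=\Kcal^\perp$.
\end{proof}

\begin{theorem}\label{tc-scheme}
For a quasi-compact and quasi-separated scheme $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\D(X)$ satisfies $\TC$,
\item[(ii)] $\Def{k(x)}=\D(\Ocal_x)$ for every $x\in X$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(ii)\implies(i)$: Let $\Dcal$ be a definable $\otimes$-ideal of $\D(X)$ and let $x\in\supp f$. Then $e(x)=0$ by \eqref{kunneth}, so the definable $\otimes$-ideal $\Ker(e_x\otimes-)$ of $\D(\Ocal_x)$ contains $k(x)$. By (ii) it contains $\Ocal_x$, which means that $e_x=0$. Now apply Theorem \ref{cg}.

$(i)\implies(ii)$: Let $e'\to\Ocal_x\xrightarrow{\eta'}f'\to\Sigma e'$ be the idempotent triangle of $\Def{k(x)}$ in $\D(\Ocal_x)$. We first extend it to $X$. The map $i\colon\Spec\Ocal_x\to X$ is a localization of an affine scheme followed by a quasi-compact open immersion, so the derived direct image $i_*$ satisfies $i^*i_*\cong\mathrm{id}$. Put $f=i_*f'$, and let $\eta\colon\Ocal_X\to f$ be adjoint to $\eta'$. Then $i^*\eta$ identifies with $\eta'$. By the projection formula \cite[Tag 08EU]{Stacks}, $f\otimes\eta$ identifies with $i_*(f'\otimes\eta')$, which is invertible. Hence $\eta$ fits into an idempotent triangle $e\to\Ocal_X\to f\to\Sigma e$ with $e_x\cong e'$.

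Since $e'\otimes k(x)=0$, we have $f(x)\cong k(x)\neq0$. By (i) and Theorem \ref{cg}, $e'\cong e_x=0$. Thus $\Def{k(x)}=\Ker(e'\otimes-)=\D(\Ocal_x)$.
\end{proof}

\begin{rmk}
One may also regard $\D(\Ocal_x)$ as a definable $\otimes$-ideal of $\D(X)$ via $i_*$, and form $\Def{k(x)}$ in $\D(X)$. This does not change (ii). By the projection formula and the extension of idempotents just described, both readings say that $e(x)=0$ implies $e_x=0$ for every idempotent triangle in $\D(X)$.
\end{rmk}

\begin{rmk}
Theorem \ref{cg} is the statement that $\D(X)$ satisfies $\HSLP$ \cite[Theorem 4.1]{Hrb25}, in the form given by \cite[Proposition 3.2(i)]{Hrb25}. Condition (ii) of Theorem \ref{tc-scheme} depends only on the local rings, so the stalk-locality of $\TC$ from \cite{HHZ21} follows as well. We never need Proposition \ref{vanishing}(2) for complexes unbounded from below, which is the difficulty pointed out in \cite[Example 3.12]{Hrb25}.
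\end{rmk}

\section{Homological residue fields}\label{S:general}
We return to an arbitrary big tt-category $\Tcal$.

\subsection{Homological primes}
We need the following basic facts, see \cite[Appendix A]{BKS20}, \cite[\S\S2--3]{Bal20a}, and \cite{Bal20b}. The category $\Acal$ of right $\Tcal^\cpt$-modules is a locally coherent Grothendieck category with a colimit-preserving tensor product. The restricted Yoneda functor $\yo\colon\Tcal\to\Acal$ is homological and monoidal, and it detects zero objects. Each $\yo M$ is $\otimes$-flat, and $\yo c$ lies in the subcategory $\fp\Acal$ of finitely presented modules if $c$ is compact. For a Serre $\otimes$-ideal $\Bcal$ of $\fp\Acal$, the direct limit closure $\varinjlim\Bcal$ is a localizing $\otimes$-ideal of $\Acal$.

A \emph{homological prime} is a maximal proper Serre $\otimes$-ideal $\Bcal$ of $\fp\Acal$. It lies over the Balmer prime $\varphi(\Bcal)=\{c\in\Tcal^\cpt\mid\yo c\in\Bcal\}$. Its \emph{residue object} $E_\Bcal\in\Tcal$ represents the functor which sends $M$ to the group of maps in $\Acal/\varinjlim\Bcal$ from $\yo M$ to the injective envelope of the unit. In particular,
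\begin{equation}\label{kills}
\yo M\in\varinjlim\Bcal\ \Longrightarrow\ \Hom_\Tcal(M,E_\Bcal)=0 .
\end{equation}
For compact $c$, the internal hom $[c,E_\Bcal]$ vanishes exactly when $c\in\varphi(\Bcal)$ \cite[Proposition 4.4]{Bal20b}. Hence, for a thick $\otimes$-ideal $\Scal$ of $\Tcal^\cpt$,
\begin{equation}\label{local}
E_\Bcal\in\Scal^\perp\ \Longleftrightarrow\ \Scal\subseteq\varphi(\Bcal).
\end{equation}

\begin{prop}\label{residue}
Let $\Dcal$ be a definable $\otimes$-ideal of $\Tcal$, and let $\pp$ be a Balmer prime containing $\Lcal\cap\Tcal^\cpt$. Then there is a homological prime $\Bcal$ with $\varphi(\Bcal)\subseteq\pp$ and $E_\Bcal\in\Dcal$.
\end{prop}
\begin{proof}
By flatness, $\Ncal=\{N\in\fp\Acal\mid\yo f\otimes N=0\}$ is a Serre $\otimes$-ideal. By the assumption on $\pp$, it contains no $\yo c$ with $c\in\Tcal^\cpt\setminus\pp$. Use Zorn's lemma to choose a Serre $\otimes$-ideal $\Bcal\supseteq\Ncal$ maximal with this property.

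Then $\Bcal$ is a homological prime, by the following argument from \cite[Lemma 3.8]{Bal20a}. It is proper because $1\notin\pp$. A strictly larger Serre $\otimes$-ideal $\Bcal'$ contains some $\yo c$ with $c\notin\pp$. The Serre $\otimes$-ideal $\{N\in\fp\Acal\mid\yo c\otimes N\in\Bcal\}$ contains $\Bcal$. As $\pp$ is prime, it contains no $\yo d$ with $d\notin\pp$, so it equals $\Bcal$. The coevaluation $1\to c^*\otimes c$ becomes a split monomorphism after tensoring with $c$, so the kernel of $\yo1\to\yo(c^*\otimes c)$ is annihilated by $\yo c$ and thus lies in $\Bcal$. Since $\yo(c^*\otimes c)\in\Bcal'$, we get $\yo1\in\Bcal'$, that is, $\Bcal'=\fp\Acal$. By construction, $\varphi(\Bcal)\subseteq\pp$.

Let $J\subseteq\yo1$ be the image of $\yo\varepsilon$. Then $\yo f\otimes J=0$, as it is a quotient of $\yo(f\otimes e)$. The finitely generated subobjects of $J$ are finitely presented by coherence, and so they lie in $\Ncal$ by flatness of $\yo f$. Hence $J\in\varinjlim\Bcal$. As in Lemma \ref{retract}(2), $\yo e$ is a retract of $\yo e\otimes J$. Therefore $\yo M\cong\yo e\otimes\yo M$ lies in $\varinjlim\Bcal$ for every $M\in\Lcal$, and \eqref{kills} gives $E_\Bcal\in\Lcal^\perp=\Dcal$.
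\end{proof}

\subsection{Stalks and $\TC$}\label{ss-stalks}
The \emph{stalk} of $\Tcal$ at a Balmer prime $\pp$ is $\Tcal_\pp=\pp^\perp$. For a thick $\otimes$-ideal $\Scal$ of $\Tcal^\cpt$, the category $\Scal^\perp$ is again a big tt-category \cite[Theorem 4.1]{BF11}. Its Balmer primes correspond to the primes $\pp\supseteq\Scal$ \cite[Proposition 3.11]{Bal05}, and its stalk at such a prime is $\Tcal_\pp$. Following \cite[\S3]{Hrb25}, we say that $\Tcal$ satisfies $\HSLP$ if the following holds for every $\Scal$: a definable $\otimes$-ideal $\Dcal$ of $\Scal^\perp$ is compactly generated in $\Scal^\perp$ as soon as $\Dcal\cap\Tcal_\pp$ is compactly generated in $\Tcal_\pp$ for all $\pp\supseteq\Scal$.

\begin{theorem}\label{tc-general}
For a big tt-category $\Tcal$ satisfying $\HSLP$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Tcal$ satisfies $\TC$,
\item[(ii)] $\Def{E_\Bcal}=\Tcal_{\varphi(\Bcal)}$ for every homological prime $\Bcal$.
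\end{enumerate}
\end{theorem}
\begin{proof}
$(i)\implies(ii)$: By \eqref{local}, $\Tcal_{\varphi(\Bcal)}$ is the smallest compactly generated definable $\otimes$-ideal containing $E_\Bcal$.

$(ii)\implies(i)$: Let $\Dcal$ be a definable $\otimes$-ideal and put $\Kcal=\Lcal\cap\Tcal^\cpt$. Then $\Dcal\subseteq\Kcal^\perp$, and $\Dcal$ is a definable $\otimes$-ideal of $\Kcal^\perp$, as one sees by localizing its idempotent triangle. Given a prime $\pp\supseteq\Kcal$, choose $\Bcal$ as in Proposition \ref{residue}. Then
\[
\Tcal_\pp\subseteq\Tcal_{\varphi(\Bcal)}=\Def{E_\Bcal}\subseteq\Dcal .
\]
Thus $\Dcal$ contains every stalk of $\Kcal^\perp$. By $\HSLP$, it is the right orthogonal in $\Kcal^\perp$ of a class of compact objects of $\Kcal^\perp$. Such an object has no non-zero map to any object of any stalk, so all of its localizations at primes vanish. It therefore has empty support, and being rigid, it is zero. We conclude that $\Dcal=\Kcal^\perp$.
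\end{proof}

\end{document}
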